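# Tight immersions of highly connected manifolds in codimension at least three

Claude

*Autonomous unpublished manuscript*

A closed $(k-1)$-connected manifold of dimension $2k$ cannot be immersed tightly and substantially with codimension greater than $k+2$. This bound is Kuiper's. Niebergall and Thorbergsson [NT] showed that only the standard embeddings of the projective planes attain it. Uniqueness fails in codimension $k+1$, since a projection of a standard embedding can be perturbed on an open ball without losing tightness.

We show that this ball is the only place where anything can be changed, in every codimension greater than two and for every value of the middle Betti number. Let $\mathbf K=\mathbf C$, $\mathbf H$ or $\mathbf O$ have real dimension $k$, and realize $\mathbf KP^2\subset\mathbf E^{3k+2}$ as the set of Hermitian $3\times3$ matrices $X$ with $X^2=X$ and $\operatorname{tr}X=1$. Let $\pi:\mathbf KP^2\to\mathbf E^{3k+1}$ be the parallel projection along $\operatorname{diag}(1,1,-2)$, and let $B\subset \mathbf KP^2$ be the open ball $\{X_{33}>2/3\}$.

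**Theorem.** *Let $k\ge2$, and let $M$ be a closed connected smooth $2k$-manifold with $H_i(M;\mathbf Z_2)=0$ for $0<i<k$. Let $f:M\to\mathbf E^N$ be a substantial tight immersion with $N\ge 2k+3$. Then $k=2$, $4$ or $8$, and after a real projective transformation one of the following holds.*

*(a) $N=3k+2$, and $f$ is a diffeomorphism onto the standard $\mathbf KP^2$.*

*(b) $N=3k+1$, and $f(M)$ has the same convex hull $C$ as $\pi(\mathbf KP^2)$. There is a smooth embedding $\iota:\mathbf KP^2\setminus B\to M$ with $f\circ\iota=\pi$, and its image is $f^{-1}(\partial C)$.*

In particular, $\mathbf KP^2$ is a smooth connected summand of $M$. For analytic immersions we obtain a complete list.

**Corollary.** *If $f$ is moreover real analytic, then $M$ is diffeomorphic to $\mathbf KP^2$, and $f$ is projectively equivalent to the standard embedding or to $\pi$.*

The bound $N\ge2k+3$ cannot be lowered, and the ball $B$ cannot be made smaller; see §3.6.

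## §0. Introduction

All maps are $C^\infty$, and homology has coefficients in $\mathbf Z_2$. An immersion of a closed manifold is *tight* if almost every linear height function is a perfect Morse function. It is *substantial* if its image spans the ambient affine space. Both properties are preserved by projective transformations that keep the image away from infinity. A general reference is [CR].

For $k=1$ the inequality $N\ge2k+3$ leaves only the Veronese surface, by Kuiper [K1]. For general $k$, Kuiper [K2] found a normal form for the second fundamental form at a nondegenerate minimum of a height function, together with the restrictions $N\le3k+2$ and $k\in\{1,2,4,8\}$ in codimension at least three. In [K3] he proved (a) for $k=2$ when $M$ has a Morse function with three critical points. Thorbergsson [Th] analysed the top sets of these immersions and derived further restrictions on the topology and the codimension. Case (a) in general is the theorem of [NT]. Analytic tight immersions of codimension two, with $w_k(M)=0$, were treated by Niebergall [N].

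What is new here is the rigidity statement in (b), and with it the Corollary. We do not claim the restrictions on $k$ and $N$ as new. They are reproved along the way, as is (a), for which no machine computation is needed.

The proof in [NT] normalizes a moving frame. We work in the dual space, with the family of supporting hyperplanes that touch $M$ along $k$-dimensional submanifolds. These submanifolds, which we call leaves, are pieces of the top cycles of Kuiper and Thorbergsson. We first show that the leaves lie in quadrics. We then assemble the equations of these quadrics into one cubic form, and identify it with a restriction of the determinant.

The idea of recovering a projective plane from a cubic form comes from the theory of Severi varieties; see Zak [Z] and Chaput [Ch]. The closest local result is Landsberg's theorem [L] that the three larger Severi varieties are determined by their second fundamental forms. That theorem concerns codimension $k+2$. For four-manifolds in $\mathbf E^7$ the corresponding local statement is false, so a global argument is needed.

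Section 1 contains the local geometry of the leaves. In Section 2 we use tightness to show that they lie in quadrics. The Theorem and the Corollary are proved in Section 3.

## §1. Local differential geometry of the leaves

Let $f:U\to\mathbf E^{2k+l}$ be an immersion of a $2k$-manifold, where $k\ge2$ and $l\ge3$. Let $W$ be the space of affine functions on $\mathbf E^{2k+l}$, so that $\dim W=2k+l+1$. We write $g(q)$ for $g(f(q))$, and $F(q)\in W^*$ for evaluation at $q$. The space
$$L_q=\{g\in W: g(q)=0,\ dg_q=0\}$$
has dimension $l$. The second fundamental form assigns to each $g\in L_q$ its Hessian $H_q(g)$ on $T_qU$. In this section we assume the following at every $q\in U$.

**Kuiper's condition.** *The map $H_q$ is injective, its image contains a positive definite form, and every nondegenerate form in its image has index $0$, $k$ or $2k$.*

After shrinking $U$, we can choose $h_q\in L_q$ smoothly in $q$ so that $H_q(h_q)$ is positive definite and $h_q(q')>0$ for all $q'\neq q$. We use $H_q(h_q)$ as an inner product on $T_qU$.

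Apply the condition to $g-th_q$ for all $t$. It follows that the eigenvalues of $H_q(g)$ are $\tau(g)\pm\rho(g)$, each counted $k$ times, with $\rho\ge0$. Here $\tau$ is linear, and $\rho^2$ is a semidefinite quadratic form with kernel $\mathbf Rh_q$. Thus $\tau^2-\rho^2$ is a Lorentz form on $L_q$.

We call $g\in L_q$ *null* if $\tau(g)=\rho(g)>0$. Its Hessian is then positive semidefinite of rank $k$. The sum of two nonproportional null elements has definite Hessian, so the kernels of their Hessians are complementary.

The tangent space of the bundle $\mathcal L=\{(q,g):g\in L_q\}$ is given by
$$\dot g(q)=0,\qquad d\dot g_q=-H_q(g)(\dot q,\cdot).\tag{1.1}$$
In particular, $L_q$ and the derivatives of the map $q\mapsto h_q$ span all affine functions vanishing at $q$. Hence *the spaces $L_q$, for $q$ in any nonempty open set, span $W$.*

The pairs $(q,g)$ with $g$ null form a hypersurface $\mathcal N\subset\mathcal L$, with equation $\mu:=\tau-\rho=0$. The next lemma is the projective form of the classical fact that a multiple principal curvature is constant along its curvature leaves.

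**Lemma 1.** *The map $\mathcal N\to W$, $(q,g)\mapsto g$, has constant rank $k+l-1$. The kernel of its differential is $\ker H_q(g)\times\{0\}$.*

*Proof.* By (1.1), this is the kernel of the differential on $\mathcal L$. We have to show that $d\mu(u,0)=0$ for $u\in\ker H_q(g)$. Differentiating the eigenvalue equation in local coordinates gives
$$d^3g(u,v,w)=d\mu(u,0)\langle v,w\rangle\qquad\text{for } u,v,w\in\ker H_q(g).$$
Since $k\geq2$, the kernel contains a unit vector $v$ orthogonal to $u$. Then $d\mu(u,0)=d^3g(u,v,v)=d^3g(v,u,v)=0$. ∎

A small neighborhood of any point of $\mathcal N$ therefore maps onto a submanifold $\Gamma\subset W$ of dimension $k+l-1$, with connected fibres. The fibre over $a\in\Gamma$ is a $k$-dimensional submanifold $A_a\subset U$, which we call the *leaf* of $a$. Its tangent space at $q$ is $\ker H_q(a)$. Since $\mathcal N$ is invariant under scaling, $a\in T_a\Gamma$.

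Fix $a\in\Gamma$, and let $V_a\subset W^*$ be the annihilator of $T_a\Gamma$. It has dimension $k+2$, and it contains $F(A_a)$ by (1.1). So $f(A_a)$ is a hypersurface in an affine $(k+1)$-plane. Its tangent hyperplane at $q$ is defined by
$$\xi_q=h_q|_{V_a},$$
and its second fundamental form is definite.

Every element of $L_q$ restricts on $V_a$ to a multiple of $\xi_q$. The multiple is positive for null elements not proportional to $a$. The kernel $L_q\cap T_a\Gamma$ of this restriction is the tangent space at $a$ of the light cone of $L_q$. The remark after (1.1), applied to $A_a$, shows that the $\xi_q$ span $V_a^*$.

Put $E=T_a\Gamma/\mathbf Ra$, and for $q\in A_a$ put $E_q=(L_q\cap T_a\Gamma)/\mathbf Ra$. These spaces have dimensions $k+l-2$ and $l-2$. The second fundamental form of $\Gamma$ is a symmetric bilinear map
$$\sigma:E\times E\to W/T_a\Gamma=V_a^*,\qquad \sigma(\dot g,\dot g)=\ddot g|_{V_a}.$$
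For $x\in V_a$ let $\beta_x(v,w)=\sigma(v,w)(x)$. We abbreviate $\beta_{F(q)}$ to $\beta_q$.

**Lemma 2.** *Let $q$ and $q'$ be distinct points of $A_a$.*

*(i) The form $\beta_q$ is positive semidefinite, with kernel $E_q$.*

*(ii) If $0\ne w\in E_q$, then $\sigma(w,w)$ is a positive multiple of $\xi_q$.*

*(iii) We have $E_q\cap E_{q'}=0$, so $\beta_q+\beta_{q'}$ is positive definite.*

*Proof.* Let $(q_t,g_t)$ be a curve in $\mathcal N$ through $(q,a)$. Differentiating $\dot g_t(q_t)=0$ and using (1.1), we get $\ddot g(q)=H_q(a)(\dot q,\dot q)\ge0$. By Lemma 1, equality holds exactly when $(0,\dot g)$ is tangent to $\mathcal N$. This proves (i).

For (ii), take $g_t$ in the light cone of $L_q$, and write $[\ ,\ ]$ for the Lorentz product. Then $[\ddot g,a]=-[\dot g,\dot g]>0$, and also $[h_q,a]>0$. So $\ddot g$ is a positive multiple of $h_q$ modulo $T_a\Gamma$.

Part (iii) follows from (i), (ii) and $\xi_q(F(q'))>0$. ∎

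**Proposition 1.** *If $2(l-2)>k$, then every leaf lies in a quadric of its $(k+1)$-plane.*

*Proof.* Put $\delta=l-2$. By Lemma 2, $x\mapsto\det\beta_x$ is a nonzero polynomial of degree $k+\delta<3\delta$ that vanishes to order at least $\delta$ along $F(A_a)$.

Hyperplanes meet $F(A_a)$ in nowhere dense sets, because its second fundamental form is definite. So does the singular set of the reduced hypersurface $\det\beta=0$, for dimension reasons. Hence, at each point of a dense subset of $F(A_a)$, exactly one irreducible factor vanishes, and this factor is nonlinear and has multiplicity at least $\delta$. The bound on the degree allows only one such factor, and forces it to be quadratic. ∎

## §2. Kuiper's condition and the shape of the leaves

Now let $f:M\to\mathbf E^{2k+l}$ be as in the Theorem, so that $l\geq3$. Let $P\subset W$ be the cone of affine functions that are nonnegative on $M$. For $h\in P$, let $Z(h)\subset M$ be its zero set.

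### §2.1. Convex points

The facts in this subsection are due to Kuiper. By Poincaré duality, a perfect Morse function on $M$ has only the indices $0$, $k$ and $2k$, and it has a single local minimum. Nondegenerate critical points persist under perturbation, so those of any $g\in W$ have one of these indices.

Approximate $g$ monotonically, from below and from above, by perfect Morse functions in $W$. This gives
$$\{g\le0\}\ \text{is connected or empty},\qquad H_{k-1}(\{g<0\})=0.\tag{2.1}$$
For $h\in P$, the set $Z(h)\cap\{g\le0\}$ is the decreasing intersection of the compact sets $\{g+jh\le0\}$, $j\to\infty$. Therefore
$$Z(h)\cap\{g\le0\}\ \text{is connected or empty}.\tag{2.2}$$
This argument can be repeated with $Z(h)$ in place of $M$. An extreme point of the convex hull of $f(M)$ is reached after finitely many such steps. Its preimage is thus connected, and so is a single point.

Call $p\in M$ a *convex point* if some $h\in L_p$ has positive definite Hessian. The convex points form a nonempty open set. By (2.1), any such $h$ is positive on $M\setminus\{p\}$.

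If $g\in L_p$ has zero Hessian at a convex point, then $h+tg\in P$ for all real $t$. Since $f$ is substantial, $g=0$. So Kuiper's condition holds at all convex points, and Section 1 applies near each of them. Null elements are limits of elements with positive definite Hessian, so all the manifolds $\Gamma$ lie in $P$.

### §2.2. A class with odd self-intersection

The next lemma should be compared with the study of top cycles in [Th].

**Lemma 3.** *We have $l\ge k+1$. Moreover, if $a\in\Gamma$, then $Z(a)\cap Z(a')\ne\emptyset$ for all $a'\in\Gamma$ close enough to $a$.*

*Proof.* We first show that for every $\eta>0$ the set $\{a<\eta\}$ carries a class $z\in H_k(M)$ with $z\cdot z=1$.

Let $p\in A_a$. Choose pairwise nonproportional null elements $a_1,\dots,a_m\in L_p$ close to $a$, where $m$ exceeds the order of the finite group $H_k(M)$. For small $\varepsilon>0$ the open sets
$$O_i=\{a_i<\varepsilon h_p\}$$
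lie in $\{a<\eta\}$ and do not contain $p$. They are pairwise disjoint, because for $i\neq j$ the function $a_i+a_j-2\varepsilon h_p$ has positive definite Hessian at $p$ and so belongs to $P$.

Let $D_i$ be a small closed disc about $p$ in the leaf of $a_i$. Then $D_i\setminus\{p\}\subset O_i$, and $\partial D_i$ bounds a chain in $O_i$ by (2.1). Adding this chain to $D_i$ gives a cycle $z_i$. For $i\neq j$ the cycles $z_i$ and $z_j$ meet only at $p$, where they are transversal. Hence $z_i\cdot z_j=1$. Two of these cycles are homologous in $M$, and their class is the required $z$.

The Wu classes of $M$ vanish in degrees strictly between $0$ and $k$. So the $k$-th Wu class equals $w_k(M)$, and also equals $w_k$ of the normal bundle. This class therefore takes the value $z\cdot z=1$ on $z$. For small $\eta$, the normal component of the gradient of $a$ has no zero on $\{a<\eta\}$. Its orthogonal complement in the normal bundle has rank $l-1$ and has $w_k\neq0$. Hence $l-1\ge k$.

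Finally, choose $\eta$ so small that the image of $H_k(\{a<\eta\})$ in $H_k(M)$ does not change when $\eta$ is decreased. Suppose that $|a-a'|<\eta/2$ on $M$, and let $0<\eta'<\eta/2$. The set $\{a'<\eta'\}$ lies in $\{a<\eta\}$ and carries a class of odd self-intersection. The same class is then carried by $\{a<\eta'\}$, so $\{a'<\eta'\}$ and $\{a<\eta'\}$ meet. Now let $\eta'\to0$. ∎

### §2.3. The leaves lie in quadrics

**Proposition 2.** *For $f$ as in the Theorem, every leaf lies in a quadric of its $(k+1)$-plane.*

*Proof.* If $l\ge4$, then $2(l-2)\ge l>k$ by Lemma 3, and Proposition 1 applies. The only remaining case is $k=2$, $l=3$.

Fix $a\in\Gamma$. Now $\dim E=3$ and $\dim V_a=4$, and $\det\beta$ is a nonzero cubic that vanishes on the leaf. It suffices to show that this cubic has a linear factor.

*Step 1: a form of rank one.* The map $\sigma:\operatorname{Sym}^2E\to V_a^*$ is onto, because the $\xi_q$ span $V_a^*$. Its kernel $\Pi$ has dimension two, and the forms $\beta_x$ are exactly those that annihilate $\Pi$.

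Regard $\Pi$ as a pencil of quadratic forms on $E^*$. It has no definite member, since some $\beta_x$ is definite. Two real quadratic forms in at least three variables with no common nontrivial zero have a definite linear combination [Ca]. So $\Pi$ has a common zero $\lambda\in E^*\setminus\{0\}$. This means that
$$\beta_{x_0}=\lambda^2\quad\text{for some }x_0\in V_a.$$
Put $E'=\ker\lambda$. Let $\Omega$ be the Zariski open set of all $w\in E$ for which $\sigma(w,\cdot)$ is injective. Steps 2 and 3 show that $\Omega\cap E'=\emptyset$.

*Step 2: curves that are planar to fourth order.* Write $W=\mathbf Ra\oplus E\oplus V_a^*$, by choosing complements of $\mathbf Ra$ in $T_a\Gamma$ and of $T_a\Gamma$ in $W$. The slice of $\Gamma$ in which the coefficient of $a$ is one is, near $a$, a graph
$$\gamma(v)=a+v+\phi(v),\qquad \phi(v)=\tfrac12\sigma(v,v)+\phi_3(v)+\phi_4(v)+O(|v|^5).$$
Here $v\in E$, and $\phi_j$ is a homogeneous polynomial of degree $j$. We claim that for every $w\in\Omega$ there are $u,u'\in E$ with
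$$\phi(tw+t^2u+t^3u')=\tfrac12t^2\sigma(w,w)+O(t^5).\tag{2.3}$$
Explicitly, this requires
$$\sigma(w,u)+\phi_3(w)=0,\qquad \sigma(w,u')+\tfrac12\sigma(u,u)+(d\phi_3)_w(u)+\phi_4(w)=0.$$
On $\Omega$, the map $\sigma(w,\cdot)$ has a left inverse that is a regular rational function of $w$. It determines the only possible $u$ and $u'$. So solvability is equivalent to the vanishing of certain rational functions on $\Omega$, and it is enough to prove solvability on a nonempty open subset of $E$.

The map $q\mapsto E_q$ from the surface $A_a$ to the projective plane of $E$ is continuous and injective. By invariance of domain, the nonzero vectors of the lines $E_q$ form an open set. If $0\neq w\in E_q$, the light cone of $L_q$ cuts our slice in a curve with velocity $w$. Along this curve $\phi$ is a multiple of $\xi_q$, and hence of $\sigma(w,w)$. After a change of parameter, $\phi$ equals $\frac12t^2\sigma(w,w)$. This proves the claim.

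*Step 3: smoothness of $M$ along the whole of $Z(a)$.* Suppose that $w\in\Omega\cap E'$. By Lemma 3 there are points $q_t\in Z(a)\cap Z(\gamma(tw))$ for all small $t$. Let $q\in Z(a)$ be a limit point of them as $t\to0$. It need not be a convex point.

For any $r\in Z(a)$, the function $g\mapsto g(r)$ on $\Gamma\subset P$ has a minimum at $a$. Hence $F(r)\in V_a$ and $\beta_r\ge0$. The equations $\gamma(tw)(q_t)=0$ now give $\beta_q(w,w)=0$, and therefore $\beta_q(w,\cdot)=0$.

Both $F(q)$ and $x_0$ thus annihilate $\sigma(w,E)$, which is a hyperplane of $V_a^*$ because $w\in\Omega$. So they are proportional, and $\ker\beta_q=E'$.

Since $M$ is a closed manifold, Taylor's formula gives $|dg_q|^2\le c\,g(q)$ for all $g$ in a bounded subset of $P$, with a constant $c$. We use this inequality twice.

For $v\in E'$ we have $\gamma(tv)(q)=O(t^3)$. The differential of $\gamma(tv)$ at $q$ is therefore $o(t)$, and so $v\in L_q$.

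Next let $g_t=\gamma(tw+t^2u+t^3u')$, with $u,u'$ as in (2.3). Then $g_t(q)=O(t^5)$, so the differential of $g_t$ at $q$ is $o(t^2)$. The coefficient $u+\frac12\sigma(w,w)$ of $t^2$ therefore lies in $L_q$.

Since $\sigma(w,w)\ne0$, the space $L_q$ contains the four-dimensional space
$$\mathbf Ra\oplus E'\oplus\mathbf R\big(u+\tfrac12\sigma(w,w)\big).$$
But $\dim L_q=3$, because $f$ is an immersion at $q$. This contradiction shows that $\Omega\cap E'=\emptyset$.

*Step 4: the linear factor.* By Step 3, every nonzero $w\in E'$ divides a nonzero member of $\Pi$ in the symmetric algebra of $E$. Choose $e\in E\setminus E'$. As $\lambda^2$ annihilates $\Pi$, each member of $\Pi$ can be written as $me+r$, with $m\in E'$ and $r\in\operatorname{Sym}^2E'$. It is divisible by $w\in E'$ only if both $m$ and $r$ are.

The linear map $m:\Pi\to E'$ cannot have rank one. If it did, every $w$ outside its image would divide the generator of its kernel.

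If $m=0$, then $\Pi\subset\operatorname{Sym}^2E'$. Hence $\beta_x|_{E'}=\alpha(x)G$ for a fixed form $G$ and a nonzero linear function $\alpha$. When $\alpha(x)=0$, the form $\beta_x$ vanishes on a plane and is degenerate. So $\alpha$ divides $\det\beta$.

If $m$ is bijective, take a basis $w_1,w_2$ of $E'$. Then $\Pi$ has a basis $w_1(e+u_1)$, $w_2(e+u_2)$ with $u_1,u_2\in E'$. For every $t\ne0$, the vector $w_1+tw_2$ divides $w_1u_1+tw_2u_2$, and so divides $u_2-u_1$. Hence $u_1=u_2$. With $e'=e+u_1$ we get $\beta_x(E',e')=0$ for all $x$. So the linear function $\beta_x(e',e')$ divides $\det\beta_x$. ∎

## §3. Proof of the Theorem

### §3.1. Projections of the standard embedding

Let $J$ be the Jordan algebra of Hermitian matrices
$$X=\begin{pmatrix}s_1&y_3&\bar y_2\\ \bar y_3&s_2&y_1\\ y_2&\bar y_1&s_3\end{pmatrix},\qquad s_i\in\mathbf R,\quad y_i\in\mathbf K.$$
It carries the trace inner product and the determinant
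$$\det X=s_1s_2s_3-\sum_i s_i|y_i|^2+2\operatorname{Re}(y_1y_2y_3).\tag{3.1}$$
We use the following standard facts; see [FK] and [SV]. The gradient $X^\#$ of $\det$ satisfies $(X^\#)^\#=(\det X)X$. The solutions of $X^\#=0$ are the real multiples of the points of $\mathbf KP^2$. The automorphisms of $J$ are transitive on $\mathbf KP^2$, and every element can be diagonalized by one of them. The cone over $\mathbf KP^2$ is also preserved by $X\mapsto dXd$, for $d$ real, diagonal and invertible.

Let $\Lambda\in J$ be zero or indefinite, and let $\pi_\Lambda$ be the projection of $\mathbf KP^2$ into the projective space of $J/\mathbf R\Lambda$. The linear functions on $J/\mathbf R\Lambda$ are the elements of $\Lambda^\perp$. If $\det\Lambda\ne0$, then $\pi_\Lambda$ is an embedding, because $\det$ vanishes on all secant and tangent lines of $\mathbf KP^2$.

Near $X=\operatorname{diag}(0,0,1)$, the standard embedding is given in affine coordinates by
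$$(x,y)\mapsto(x,\ y,\ |x|^2,\ x\bar y,\ |y|^2),\qquad x,y\in\mathbf K.\tag{3.2}$$
The linear functions vanishing to first order at $X$ are the upper left $2\times2$ blocks. They form a Lorentz space under the $2\times2$ determinant. The Hessian of a nonzero block is definite, semidefinite of rank $k$, or nondegenerate of index $k$, according as this determinant is positive, zero or negative.

Suppose that $\Lambda\ne0$, and let $\Lambda_0$ be its upper left block, so that $\det\Lambda_0=\langle\Lambda^\#,X\rangle$. The map $\pi_\Lambda$ is an immersion at $X$ exactly when $\Lambda_0\ne0$. Its Hessians are then those of the blocks orthogonal to $\Lambda_0$. By transitivity, the set of points at which $\pi_\Lambda$ is an immersion and has a definite Hessian is
$$\Sigma_\Lambda=\{X\in\mathbf KP^2:\langle\Lambda^\#,X\rangle<0\}.$$
For $\Lambda=0$ the corresponding set is $\Sigma_0=\mathbf KP^2$.

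For $\Lambda=\operatorname{diag}(1,1,-2)$ we have $\pi_\Lambda=\pi$ and $\langle\Lambda^\#,X\rangle=3X_{33}-2$. Thus $\Sigma_\Lambda=\mathbf KP^2\setminus\overline B$. The same description of the Hessians shows that $\pi(X)$ lies on a supporting hyperplane exactly when $X\notin B$. At points of $B$, every nonzero element of $L_X$ has nondegenerate Hessian of index $k$.

The next two subsections prove the following local statement.

**Proposition 3.** *Let $f$ be as in the Theorem, and let $p$ be a convex point. Then $k\in\{2,4,8\}$ and $l\in\{k+1,k+2\}$. There are a traceless $\Lambda\in J$, a linear identification $W=\Lambda^\perp$, and a diffeomorphism $q\mapsto X(q)$ from a neighborhood of $p$ onto an open subset of $\Sigma_\Lambda$, such that $[F(q)]=\pi_\Lambda(X(q))$.*

### §3.2. A cubic form

By Proposition 2, each $F(A_a)$ lies in the zero set of a nonzero quadratic form on $V_a$. Since the leaf has definite second fundamental form, this quadratic form is nondegenerate, and we may choose its sign so that its signature is $(+,-,\dots,-)$.

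Let $Q_a$ be the dual form on $V_a^*$, pulled back to $W$. It is defined up to a positive factor, and its kernel is $T_a\Gamma$. The pole of the tangent hyperplane $\xi_q$ is $F(q)$, so
$$Q_a(h_q,\cdot)\ \text{is a positive multiple of}\ F(q)\qquad\text{for } q\in A_a.\tag{3.3}$$
The same then holds for $Q_a(b,\cdot)$, whenever $b\in L_q$ is null and not proportional to $a$.

Choose three pairwise nonproportional null elements $a_1,a_2,a_3\in L_p$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be manifolds through them as in Section 1. The leaves of the $a_i$ are pairwise transversal at $p$. So after shrinking the $\Gamma_i$, the leaves of any $a\in\Gamma_i$ and $b\in\Gamma_j$, $i\ne j$, meet transversally in a point $a\wedge b$ near $p$ that depends continuously on $a$ and $b$.

For every $q$ near $p$, the manifold $\Gamma_i$ contains an open piece of the light cone of $L_q$. This piece spans $L_q$, since $l\geq3$. Hence each $\Gamma_i$ spans $W$, however far it is shrunk.

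By Lemma 2(i) there is $c\in\Gamma_3$ with $c(p)>0$. Shrink $\Gamma_1$ and $\Gamma_2$ so that $c(a\wedge b)>0$ for all $a\in\Gamma_1$ and $b\in\Gamma_2$. Fix $Q_c$. By (3.3), we can normalize $Q_a$ for each $a\in\Gamma_1\cup\Gamma_2$ by requiring
$$Q_a(c,\cdot)=Q_c(a,\cdot).$$
Let $a\in\Gamma_1$ and $b\in\Gamma_2$. The functionals $Q_a(b,\cdot)$ and $Q_b(a,\cdot)$ are multiples of $F(a\wedge b)$, and both take the value $Q_c(a,b)$ on $c$. Since $c(a\wedge b)\ne0$, we conclude that
$$Q_a(b,\cdot)=Q_b(a,\cdot).\tag{3.4}$$

The right side of (3.4) is linear in $a$, and $\Gamma_2$ spans $W$. So every linear relation among elements $a\in\Gamma_1$ also holds among the forms $Q_a$. There is therefore a trilinear form $D$ on $W$ with $D(a,\cdot,\cdot)=Q_a$ for $a\in\Gamma_1$.

This form is symmetric in its last two arguments. By (3.4) we have $D(\cdot,b,\cdot)=Q_b$ for $b\in\Gamma_2$, so it is also symmetric in the first and third. Hence $D$ is symmetric. The normalization gives $D(c,\cdot,\cdot)=Q_c$.

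We also have
$$D(g,g,\cdot)=0\qquad\text{for all } g\in\Gamma_1\cup\Gamma_2\cup\Gamma_3.\tag{3.5}$$
On $\Gamma_1$ and $\Gamma_2$ this holds because $g\in\ker Q_g$. For $g\in\Gamma_3$, put $q=a_1\wedge g$. The quadratic equation (3.5) holds on an open piece of the light cone of $L_q$ around $a_1$. Since $l\ge3$, it holds on the whole cone, and in particular at $g$.

### §3.3. The cubic form is a determinant

Put $e_1=a_1$, $e_2=a_2$ and $e_3=c$. By (3.3), $D(e_1,e_2,e_3)>0$, and we scale $D$ so that this number is one. Let $\Delta(g)=\frac16D(g,g,g)$ and
$$Y=\{y\in W: D(e_i,e_j,y)=0\ \text{ for all } i,j\}.$$
By (3.5), $W=\mathbf Re_1\oplus\mathbf Re_2\oplus\mathbf Re_3\oplus Y$, so $\dim Y=2k+l-2$.

For the form $Q_{e_1}$, the vectors $e_2,e_3$ span a hyperbolic plane orthogonal to $Y$. The same holds after permuting the indices. Hence $-\frac12Q_{e_i}|_Y$ is positive semidefinite of rank $k$, with kernel $K_i=Y\cap T_{e_i}\Gamma_i$. It makes $Y_i=Y/K_i$ a Euclidean space of dimension $k$. Writing $y_i$ for the image of $y$ in $Y_i$, we have
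$$\Delta\Big(\sum_i s_ie_i+y\Big)=s_1s_2s_3-\sum_i s_i|y_i|^2+\Delta(y).\tag{3.6}$$

Differentiate (3.5) twice along a curve $g_t$ in $\Gamma_i$ through $e_i$ with velocity $y\in K_i$. This gives
$$D(y,y,\cdot)=-Q_{e_i}(\ddot g,\cdot).\tag{3.7}$$
Evaluating on $y$ shows that $\Delta$ vanishes on each $K_i$.

*The space $Y$.* For $i\neq j$, an element of $K_i\cap K_j$ vanishes on two leaves that cross transversally at $q=e_i\wedge e_j$. It therefore lies in $L_q$. Since $L_q$ also contains $e_i$ and $e_j$, we get $\dim (K_i\cap K_j)\le l-2$. So $Y\to Y_i\oplus Y_j$ is onto.

Now let $0\ne y\in K_1\cap K_2\subset L_p$. By Lemma 2(ii), (3.3) and (3.7), $D(y,y,\cdot)$ is a nonzero multiple of $F(p)$. As $e_3(p)>0$, it follows that $Q_{e_3}(y,y)\ne0$, and so $y\notin K_3$.

Thus $Y$ embeds in $Y_1\oplus Y_2\oplus Y_3$, and $l\le k+2$. With Lemma 3, two cases remain. If $l=k+2$, then $Y$ is the whole sum. If $l=k+1$, then $Y$ is a hyperplane
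$$r_1(y_1)+r_2(y_2)+r_3(y_3)=0.$$
All three linear functions $r_i$ are nonzero, because $Y$ maps onto each $Y_i\oplus Y_j$.

*The cubic on $Y$.* We claim that $\Delta(y)=2T(y_1,y_2,y_3)$ for a trilinear form $T$ on $Y_1\times Y_2\times Y_3$. For $l=k+2$ this is immediate, since $\Delta(y)$ vanishes whenever one of the $y_i$ does.

For $l=k+1$, complete each $r_i$ to a system of linear coordinates on $Y_i$. Expand $\Delta|_Y$ in monomials in the added coordinates, with coefficients in $\mathbf R[r_1,r_2]$. If a monomial contains no added coordinate of $Y_i$, then its coefficient is divisible by $r_i$, because $\Delta$ vanishes on $K_i$. The elements $r_1$, $r_2$ and $r_3=-r_1-r_2$ are pairwise coprime, and the total degree is three. So every term is a constant times a product of one coordinate from each $Y_i$. This proves the claim.

*The division algebra.* Define a product $Y_2\times Y_3\to Y_1$ by $\langle z,u_2u_3\rangle=T(z,u_2,u_3)$. Take a curve in $\Gamma_1$ through $e_1$ with velocity $(0,u_2,u_3)\in K_1$. In the coordinates of (3.6) it has the form
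$$s_1=1+O(t^2),\quad s_2,s_3=O(t^2),\quad y_1=t^2w+O(t^3),\quad y_j=tu_j+O(t^2)\quad (j=2,3).$$
By (3.5), $d\Delta$ vanishes along this curve. The derivatives with respect to the $s_i$ give
$$s_2s_3=|y_1|^2,\qquad s_1s_3=|y_2|^2,\qquad s_1s_2=|y_3|^2,$$
and hence $|w|=|u_2||u_3|$. The derivative in a direction $z\in Y$ gives, at order $t^2$, the equation $\langle w,z_1\rangle=T(z_1,u_2,u_3)$. So $w=u_2u_3$, and
$$|u_2u_3|=|u_2||u_3|.\tag{3.8}$$

If $l=k+2$, this proves (3.8) for all $u_2,u_3$. If $l=k+1$, it proves (3.8) when $r_2(u_2)+r_3(u_3)=0$. But (3.8) is unaffected by rescaling $u_2$. It therefore holds whenever $r_2(u_2)r_3(u_3)\neq0$, and by continuity it holds everywhere.

Hurwitz's theorem [H] says that a bilinear map between $k$-dimensional Euclidean spaces satisfying (3.8) becomes, under suitable isometries, the multiplication of $\mathbf R$, $\mathbf C$, $\mathbf H$ or $\mathbf O$. So $k\in\{2,4,8\}$, and we may identify each $Y_i$ with $\mathbf K$ so that $T=\operatorname{Re}(y_1y_2y_3)$.

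Comparison of (3.6) with (3.1) now identifies $W$ with a subspace $\Lambda^\perp$ of $J$, and $\Delta$ with the restriction of $\det$. Here $\Lambda=0$ if $l=k+2$. In both cases $W$ contains the diagonal matrices, so $\Lambda$ is traceless.

*The immersion.* For $q$ near $p$, choose $a(q)\in\Gamma_1$ and $b(q)\in\Gamma_2$, smoothly in $q$, whose leaves pass through $q$. Put $g=a(q)+b(q)$. By (3.5) and (3.3), $\det g=0$, and
$$\langle g^\#,\cdot\rangle|_W=d\Delta_g=D(a(q),b(q),\cdot)$$
is a nonzero multiple of $F(q)$. Since $(g^\#)^\#=0$, the matrix $g^\#$ is a multiple of a point $X(q)\in\mathbf KP^2$. This point depends smoothly on $q$, and $[F(q)]=\pi_\Lambda(X(q))$.

As $f$ is an immersion, $X$ is a local diffeomorphism and $\pi_\Lambda$ is an immersion at $X(q)$. As $q$ is convex, $X(q)\in\Sigma_\Lambda$. This proves Proposition 3. ∎

### §3.4. Continuation

Fix one convex point and the identification $W=\Lambda^\perp$ that it provides. Then $f$ and $\pi_\Lambda$ map into the same projective space. The set $\Sigma_\Lambda$ is connected, as one sees by diagonalizing $\Lambda$: it is the whole plane, the complement of a projective line, or the complement of a closed ball.

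We adapt the continuation argument of [NT, §3.10]. Let $\mathcal R\subset M\times\Sigma_\Lambda$ be the set of pairs $(q,X)$ such that $f$ near $q$ and $\pi_\Lambda$ near $X$ parametrize the same germ of submanifold. It is nonempty, and its images in $M$ and in $\Sigma_\Lambda$ are open.

The set $\mathcal R$ is also closed in $M\times\Sigma_\Lambda$. At a limit point $(q,X)$ the two germs have the same 2-jet, so $q$ is a convex point. By Proposition 3 applied at $q$, the germ of submanifold defined by $f$ at $q$ is real analytic. The two germs are thus graphs of analytic maps on a ball in their common tangent space. These maps agree on an open set, so they are equal.

Since $M$ is compact, the image of $\mathcal R$ in $\Sigma_\Lambda$ is closed. Hence *$\mathcal R$ projects onto $\Sigma_\Lambda$.*

If $\Lambda=0$, then $\mathcal R$ is compact and also projects onto $M$. So $f$ is a covering of the simply connected manifold $\mathbf KP^2$, and we are in case (a).

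Suppose next that $\Lambda\ne0$ and $\det\Lambda=0$. The eigenvalues of $\Lambda$ are then proportional to $1,-1,0$. After an automorphism of $J$, the projection $\pi_\Lambda$ is given in the chart (3.2) by
$$(x,y)\mapsto(\operatorname{Im}x,\ y,\ |x|^2,\ x\bar y,\ |y|^2),$$
and $\Sigma_\Lambda$ is given by $y\ne0$. Let $v\in\mathbf K$ be a unit vector. As $t\to0$, the tangent plane at $(0,tv)$ converges to the span of $\operatorname{Im}\mathbf K\oplus\mathbf K$ and $(0,0,0,\bar v,0)$.

Since $k\ge2$, this gives infinitely many limit planes at the origin. Because $\mathcal R$ projects onto $\Sigma_\Lambda$ and $M$ is compact, each of them is the tangent plane of $f$ at a preimage of the origin. There are only finitely many such preimages, so this case does not occur.

### §3.5. Completion of the proof

In the remaining case $N=3k+1$, and $\Lambda$ is indefinite with $\det\Lambda\ne0$. By the transformations listed in §3.1 we may assume that $\Lambda=\operatorname{diag}(1,1,-2)$, so that $\pi_\Lambda=\pi$.

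*The convex hull.* The element of $W$ that equals $1$ on $M$ has no zero on the connected set $\Sigma_\Lambda$. After changing the sign of the identification $W=\Lambda^\perp$ if necessary, it is positive there. Then $F(q)$ is a positive multiple of $\langle X,\cdot\rangle|_W$ for all $(q,X)\in\mathcal R$.

Let $P_0\subset W$ be the cone of functions that are nonnegative on $\mathbf KP^2$. Those whose minimum is zero and nondegenerate are dense in $\partial P_0$. Such a minimum is attained in $\Sigma_\Lambda$. The function therefore has a nondegenerate local minimum with value zero on $M$, and lies in $\partial P$ by §2.1.

Thus $\partial P_0\subset\partial P$. Both cones are closed, convex and pointed, with nonempty interior, so $P=P_0$. In particular the trace is positive on $M$. Dividing $F$ by it is a projective transformation, after which $f(M)$ and $\pi(\mathbf KP^2)$ have the same convex hull $C$.

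*The embedding $\iota$.* A nonzero $h\in\partial P$ is a semidefinite matrix of rank two or one. Its zero set in $\mathbf KP^2$ is accordingly a point or a projective line, and $\pi$ maps such a line onto an ellipsoid in a $(k+1)$-plane. By §3.1, the union of these zero sets is $\mathbf KP^2\setminus B$.

So every point of $\pi(\mathbf KP^2\setminus B)$ is an extreme point of $C$, and has exactly one preimage under $f$. This defines an injective map $\iota:\mathbf KP^2\setminus B\to M$ with $f\circ\iota=\pi$. It has closed graph, so it is continuous. Since $f$ and $\pi$ are immersions, $\iota$ is a smooth embedding. In particular $\iota(\Sigma_\Lambda)$ is open in $M$.

*The image of $\iota$.* It remains to show that $Z(h)$ lies in the image of $\iota$ for every nonzero $h\in\partial P$. This is clear if $h$ has rank two.

Otherwise let $\ell$ be the projective line on which $h$ vanishes. On the round sphere $\ell$, the affine function $X_{33}$ is at most $2/3$ and takes the value $0$. Hence $\ell\setminus\{X_0\}\subset\Sigma_\Lambda$ for some $X_0\in\ell$.

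Let $q\in Z(h)$ be different from $\iota(X_0)$. Then $f(q)\neq\pi(X_0)$, so there is $g\in W$ with $g(q)\le0<g(\iota(X_0))$. The compact set $\iota(\ell)\cap\{g\le0\}$ is nonempty, because $f(q)$ lies in the convex hull of $\pi(\ell)$. It is also open in $Z(h)\cap\{g\le0\}$, being the intersection of that set with $\iota(\Sigma_\Lambda)$. By (2.2) the two sets are equal, and so $q\in\iota(\ell)$.

This proves (b) and completes the proof of the Theorem. ∎

*Proof of the Corollary.* Only case (b) needs an argument. The image $\pi(\mathbf KP^2)$ is a compact analytic submanifold. Consider the set of points of $M$ having a neighborhood that $f$ maps into it. This set is nonempty and open, and it is closed because $f$ is analytic. So $f$ is a covering of $\pi(\mathbf KP^2)$, and hence a diffeomorphism onto it. ∎

### §3.6. Some remarks on sharpness

*The codimension.* For every $k$, the product of two smooth closed convex hypersurfaces of $\mathbf E^{k+1}$ is a substantial tight $S^k\times S^k$ in $\mathbf E^{2k+2}$. The factors can be chosen analytic. So neither the Theorem nor the Corollary extends to $N=2k+2$.

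*The ball.* For $k\ge2$, a Morse function whose indices lie in $\{0,k,2k\}$ is perfect. Hence $\pi$ is tight, by §3.1. Over $B$, the Hessian in every nonzero normal direction is nondegenerate of index $k$, and this is an open condition. So every sufficiently $C^2$-small perturbation of $\pi$ supported in a given compact subset of $B$ is again tight. The set on which (b) asserts rigidity is therefore as large as possible.

More generally, an immersion as in (b) is tight whenever all nondegenerate critical points of its height functions outside the image of $\iota$ have index $k$. We do not determine here which manifolds can replace $B$ in this way.

*Four-manifolds in $\mathbf E^7$.* Proposition 2 does not follow from Kuiper's condition alone. Take a generic subspace of codimension two in the real symmetric $4\times4$ matrices, passing through a positive semidefinite matrix of rank two. The nearby matrices of rank two in this subspace form a four-dimensional submanifold of $\mathbf RP^7$.

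Its Hessians are the forms $\operatorname{tr}(S\,b^{t}b)$ in a real $2\times2$ matrix $b$, with $S$ symmetric, so Kuiper's condition holds. Its leaves consist of the matrices annihilating a fixed vector, and in general these are pieces of irreducible cubic surfaces. Here $\Gamma$ is a piece of the cone over a projected Veronese threefold, one of the secant defective threefolds in Scorza's list [S]. By Proposition 2, no open piece of this submanifold is part of a tightly immersed simply connected closed four-manifold.
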